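\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\title{A short proof of quantitative Fourier decay for Patterson-Sullivan measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Fourier transform of the Patterson-Sullivan measure of a convex co-compact Schottky group of dimension $\delta>\frac12$ decays with exponent $\frac{2\delta-1}{6}$. This implies the theorem of Lequen and Sahlsten and improves their exponent. The proof consists of the Cauchy-Schwarz inequality and a count of group elements. It needs neither stationary phase estimates nor the transpose group.
\end{abstract}

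\maketitle

\section{Introduction}

Consider a convex co-compact Schottky group $\Gamma\subset\mathrm{PSL}_2(\R)$ whose limit set $\Lambda_\Gamma\subset\R$ has dimension $\delta\in(0,1)$. Denote its Patterson-Sullivan measure by $\mu$, and write $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$. Power decay of $\widehat\mu$ was discovered by Bourgain and Dyatlov \cite{BD}, who derived it from the discretised sum-product theorem. Li, Naud and Pan \cite{LNP} treated Schottky subgroups of $\mathrm{PSL}_2(\mathbb C)$, and Khalil \cite{Khalil} and Baker, Khalil and Sahlsten \cite{BKS} reached all dimensions by means of $L^2$ flattening. The survey \cite{Sahlsten} describes the wider subject.

These works give no explicit exponent. For $\delta>1/2$, Lequen and Sahlsten \cite{LS} recently found an elementary proof which does, namely
\begin{equation}\label{eq:LS}
|\widehat\mu(\xi)|\le C|\xi|^{-\frac{\delta(2\delta-1)}{(2\delta+1)(3-\delta)}},\qquad |\xi|\ge1.
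\end{equation}
Following work on continued fractions \cite{KaufmanCF,QR,JS}, they pass from $\mu$ to Lebesgue measure and estimate one oscillatory integral for each pair of group elements. They then sum these estimates with the help of a non-concentration bound for the transpose group. The purpose of this note is to give a simpler argument, which also proves more.

\begin{thm}\label{thm:main}
If $\delta>1/2$, then for some $C=C(\Gamma)>0$ we have
\[
|\widehat\mu(\xi)|\le C\,|\xi|^{-\frac{2\delta-1}{6}}\qquad\text{whenever }|\xi|\ge1.
\]
\end{thm}

The proof takes place at the single scale $\tau\asymp|\xi|^{-1/3}$. Conformality expresses $\widehat\mu(\xi)$ through the functions $e^{-2\pi i\xi\gamma(x)}$, where $\gamma$ runs over elements of $\Gamma$ contracting by about $\tau$. On an interval of length $\tau$, each of these is a pure exponential times a slowly varying amplitude. By Cauchy-Schwarz, it then suffices to show that two elements $\gamma,\eta$ seldom produce the same frequency. When they do so at $x$, the map $g=\gamma\eta^{-1}$ has derivative close to $1$ at $\eta(x)$. This confines $\eta(x)$ to two short intervals determined by $g$, and it remains to sum over $g$.

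Several of these ideas are borrowed. Linearising on short intervals in order to use decay on average goes back to Kaufman \cite{KaufmanB}, see also \cite{MS}, and it is the strategy applied to Patterson-Sullivan measures in \cite{Khalil,BKS}. Our analytic step is closest to that of Banaji and Yu \cite{BY}, who combine separation of frequencies with a mean square bound to treat non-linear images of self-similar measures, also above dimension $1/2$. Bounds for the set where two M\"obius maps have nearly equal derivatives appear in \cite[\S2]{BD}, where they are combined with the distribution of the poles $\gamma^{-1}(\infty)$. We sort the pairs by their quotient instead, a device familiar from unfolding in the theory of automorphic forms and from the Bombieri-Iwaniec method \cite{BI}. Our main observation is that, after this sorting, the classical upper bound for the growth of $\Gamma$ gives an optimal count (Lemma \ref{lem:count}).

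\begin{rems}\leavevmode
\begin{itemize}
\item[(1)] Theorem \ref{thm:main} implies \eqref{eq:LS}, with a strictly larger exponent for every $\delta\in(\frac12,1)$, because
\[
(2\delta+1)(3-\delta)-6\delta=(1-\delta)(2\delta+3)>0.
\]
\item[(2)] The three main parts of \cite{LS} all disappear: the approximation by Lebesgue measure, the oscillatory integral estimates with their case analysis, and the non-concentration bound. About the poles we need only know in which Schottky interval they lie, and that they stay away from its endpoints.
\item[(3)] We assume nothing beyond the defining properties of $\Gamma$ and $\mu$. The argument is valid for every $\delta\in(0,1)$, but its conclusion is trivial for $\delta\le1/2$.
\end{itemize}
\end{rems}

\section{Preliminaries}

The setting is that of \cite{BD,LS}. The two lemmas in this section are standard, see \cite{Sullivan} and \cite[\S2]{BD}, and we include their proofs. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the Schottky data, and $|I|$ is the length of an interval $I$.

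\subsection{Schottky subgroups and limit set}

Let $\mathcal A$ be an alphabet of $2r\ge4$ letters with a fixed-point-free involution $a\mapsto\overline a$, and let $\overline\R=\R\cup\{\infty\}$. The Schottky data consist of disjoint compact intervals $I_a\subset\R$ and maps $\gamma_a\in\mathrm{PSL}_2(\R)$, $a\in\mathcal A$, which generate $\Gamma$ and satisfy
\[
\gamma_{\overline a}=\gamma_a^{-1},\qquad \gamma_a\big(\overline\R\setminus I_{\overline a}^\circ\big)=I_a.
\]
Each $\gamma\in\Gamma\setminus\{\id\}$ is uniquely a product $\gamma_{a_1}\cdots\gamma_{a_n}$ with $a_{j+1}\ne\overline{a_j}$ for all $j$. Put
\[
I_\gamma:=\gamma\big(\overline\R\setminus I_{\overline{a_n}}^\circ\big),\qquad X_\gamma:=\bigcup_{b\ne\overline{a_n}}I_b.
\]
We view $\Gamma$ as a tree with root $\id$. The children of $\id$ are the $\gamma_a$, and the children of $\gamma$ are the $\gamma\gamma_b$ with $b\ne\overline{a_n}$. We have $I_{\gamma_a}=I_a$ and $I_{\gamma\gamma_b}=\gamma(I_b)$. Thus the intervals of the children of $\gamma$ are disjoint subintervals of $I_\gamma$ with union $\gamma(X_\gamma)$, and $I_\gamma\subset I_{a_1}$. The limit set $\Lambda_\Gamma$ consists of the points that lie in an interval of every generation. In particular $\Lambda_\Gamma\cap I_\gamma\subset\gamma(X_\gamma)$.

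For $\gamma\neq\id$, let $(c_\gamma,d_\gamma)$ be the bottom row of a matrix in $\mathrm{SL}_2(\R)$ representing $\gamma$. Since $\gamma(\infty)\in I_{a_1}$ is finite, we may choose the sign so that $c_\gamma>0$. In terms of the pole $p_\gamma:=\gamma^{-1}(\infty)=-d_\gamma/c_\gamma$,
\begin{equation}\label{eq:mobius}
\gamma(x)=\gamma(\infty)-\frac1{c_\gamma^2(x-p_\gamma)},\qquad \gamma'(x)=\frac1{c_\gamma^2(x-p_\gamma)^2}.
\end{equation}

\subsection{Patterson-Sullivan measure and bounded distortion}

The Patterson-Sullivan measure \cite{Patterson,Sullivan} is the probability measure $\mu$ with support $\Lambda_\Gamma$ such that
\begin{equation}\label{eq:conformal}
\int_{\gamma(E)}f\,d\mu=\int_E f(\gamma(x))\,w_\gamma(x)\,d\mu(x),\qquad
w_\gamma(x):=\Big(\frac{1+x^2}{1+\gamma(x)^2}\,\gamma'(x)\Big)^\delta,
\end{equation}
for all $\gamma\in\Gamma$, Borel sets $E$ and bounded Borel functions $f$. Each $I_b$ has positive mass, as it meets the support in a non-empty relatively open set.

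\begin{lem}[Bounded distortion]\label{lem:distortion}
Let $\gamma\ne\id$. Then $|p_\gamma|\lesssim1$, $|I_\gamma|\asymp c_\gamma^{-2}$ and $\mu(I_\gamma)\asymp|I_\gamma|^\delta$. In particular $c_\gamma\gtrsim1$. On $X_\gamma$ we have
\[
\gamma'\asymp|I_\gamma|,\qquad |\gamma''|\lesssim|I_\gamma|,\qquad w_\gamma\asymp|I_\gamma|^\delta,\qquad |w_\gamma'|\lesssim|I_\gamma|^\delta.
\]
\end{lem}

\begin{proof}
We have $p_\gamma=\gamma_{\overline{a_n}}(q)$, where $q=\gamma_{\overline{a_{n-1}}}\cdots\gamma_{\overline{a_1}}(\infty)$ lies in $\{\infty\}\cup\bigcup_{b\ne a_n}I_b$. This compact set misses $I_{a_n}$, so $p_\gamma$ lies in a compact subset of $I_{\overline{a_n}}^\circ$ that depends only on $a_n$. Hence $|x-p_\gamma|\asymp1$ when $x\in X_\gamma$, and also when $x$ is an endpoint of $I_{\overline{a_n}}$. These two endpoints lie on opposite sides of $p_\gamma$ and are mapped to the endpoints of $I_\gamma$. The estimates for $|I_\gamma|$, $\gamma'$ and $\gamma''$ now follow from \eqref{eq:mobius}.

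On $X_\gamma$ the quantities $x$, $\gamma$, $\gamma'$ and $\gamma''/\gamma'$ are all $O(1)$, so $w_\gamma\asymp(\gamma')^\delta$ and $(\log w_\gamma)'=O(1)$. Finally, $\mu(I_\gamma)=\int_{X_\gamma}w_\gamma\,d\mu\asymp|I_\gamma|^\delta$ by \eqref{eq:conformal}.
\end{proof}

\subsection{Stopping time}

Set $|I_{\id}|=\infty$. For $0<\tau\le1$, let $Z_\tau$ be the set of $\gamma\in\Gamma$ such that $|I_\gamma|\le\tau$ while the interval of the parent of $\gamma$ is longer than $\tau$.

\begin{lem}\label{lem:stopping}\leavevmode
\begin{enumerate}
\item The intervals $I_\gamma$, $\gamma\in Z_\tau$, are disjoint, cover $\Lambda_\Gamma$ and have length $\asymp\tau$. Their number is $O(\tau^{-\delta})$.
\item Every interval $I$ satisfies $\mu(I)\lesssim|I|^\delta$.
\item For $T\ge1$ we have $\#\{\gamma\ne\id:c_\gamma\le T\}\lesssim T^{2\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:distortion} there is $\kappa>0$ such that, for $\gamma\ne\id$, each child interval $\gamma(I_b)$ has length at least $\kappa|I_\gamma|$. As it has a disjoint sibling, its length is at most $(1-\kappa)|I_\gamma|$. So $Z_\tau$ is finite, each infinite branch of the tree meets it exactly once, and its intervals have length $\asymp\tau$. They are therefore disjoint and cover $\Lambda_\Gamma$. Each has mass $\asymp\tau^\delta$, which bounds their number.

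(2) We may assume $0<|I|\le1$. For $\tau=|I|$, the interval $I$ meets $O(1)$ of the intervals in (1).

(3) The elements with $|I_\gamma|>\tau$ are the inner vertices of a finite tree whose set of leaves is $Z_\tau$. Every inner vertex has at least two children, so there are fewer inner vertices than leaves. Since $|I_\gamma|\asymp c_\gamma^{-2}$, it suffices to take for $\tau$ a small constant multiple of $T^{-2}$.
\end{proof}

Write $\mathcal J_\tau:=\{I_\gamma:\gamma\in Z_\tau\}$, and for $J\in\mathcal J_\tau$ let
\[
Z_\tau(J):=\{\gamma\in Z_\tau:J\subset X_\gamma\}.
\]
Each $J$ lies in a single $I_b$, so it is either contained in $X_\gamma$ or disjoint from it. Apply \eqref{eq:conformal} with $E=X_\gamma$, sum over $\gamma\in Z_\tau$, and split the integrals according to $\mathcal J_\tau$. This gives
\begin{equation}\label{eq:decomposition}
\int f\,d\mu=\sum_{J\in\mathcal J_\tau}\ \sum_{\gamma\in Z_\tau(J)}\int_Jf(\gamma(x))\,w_\gamma(x)\,d\mu(x).
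\end{equation}

\section{Proof}

\subsection{Reduction to counting coincidences}

All the Fourier analysis is in the next lemma. It is the classical mean square bound for Frostman measures (compare \cite[\S3.8]{Mattila}), followed by Cauchy-Schwarz and partial summation.

\begin{lem}\label{lem:mean}
Let $J=[\alpha,\beta]$ have length at most $\tau$, and let $K\ge1$. Let $k_1,\dots,k_n$ be integers in $[-K,K]$, and let $A_1,\dots,A_n\in C^1(J)$ satisfy $|A_j|+\tau|A_j'|\le1$. Then, with $P:=\#\{(j,l):k_j=k_l\}$,
\[
\sum_{j=1}^n\Big|\int_JA_j(x)\,e^{ik_jx/\tau}\,d\mu(x)\Big|\lesssim\tau^\delta K^{\frac{1-\delta}2}P^{\frac12}.
\]
\end{lem}

\begin{proof}
For $s\in J$ put $F(k,s):=\int_{[\alpha,s]}e^{ikx/\tau}\,d\mu(x)$. Summing a geometric progression gives $|\sum_{|k|\le K}e^{ik\theta}|\lesssim\min(K,1/|\theta|)$ for $|\theta|\le1$. Hence, by Lemma \ref{lem:stopping}(2) and since $\delta<1$,
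\begin{align*}
\sum_{|k|\le K}|F(k,s)|^2
&\lesssim\int_J\int_J\min\Big(K,\frac\tau{|x-y|}\Big)\,d\mu(y)\,d\mu(x)\\
&=\int_J\int_0^K\mu\{y\in J:|x-y|<\tau/v\}\,dv\,d\mu(x)
\lesssim\tau^{2\delta}K^{1-\delta}.
\end{align*}
If $n_k$ is the number of $j$ with $k_j=k$, then $\sum_kn_k^2=P$. So by Cauchy-Schwarz, uniformly in $s$,
\begin{equation}\label{eq:CS}
\sum_j|F(k_j,s)|=\sum_{|k|\le K}n_k|F(k,s)|\lesssim\tau^\delta K^{\frac{1-\delta}2}P^{\frac12}.
\end{equation}
Writing $A_j(x)=A_j(\beta)-\int_x^\beta A_j'(s)\,ds$ and using Fubini's theorem, we get
\[
\Big|\int_JA_j(x)\,e^{ik_jx/\tau}\,d\mu(x)\Big|\le|F(k_j,\beta)|+\frac1\tau\int_J|F(k_j,s)|\,ds.
\]
Now sum over $j$ and apply \eqref{eq:CS}.
\end{proof}

The non-linearity of $\Gamma$ enters through the following count, proved in \S\ref{sec:count}. Its order of magnitude is already attained by the trivial triples, those with $\gamma=\eta$.

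\begin{lem}[Coincidences]\label{lem:count}
Let $M\ge1$ and $0<\tau\le1/(2M)$. The number of triples $(J,\gamma,\eta)$ with $J\in\mathcal J_\tau$, $\gamma,\eta\in Z_\tau(J)$ and
\begin{equation}\label{eq:coincidence}
\Big|\frac{\gamma'(x)}{\eta'(x)}-1\Big|\le M\tau\qquad\text{for all }x\in J
\end{equation}
is $O(M^\delta\tau^{-2\delta})$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|\widehat\mu|\le1$, we may assume that $|\xi|$ is large. Let $\tau:=(2\pi|\xi|)^{-1/3}$, so that $|\widehat\mu(\xi)|=|\int e^{ix/\tau^3}\,d\mu(x)|$. By \eqref{eq:decomposition},
\begin{equation}\label{eq:start}
|\widehat\mu(\xi)|\le\sum_{J\in\mathcal J_\tau}\ \sum_{\gamma\in Z_\tau(J)}\Big|\int_Je^{i\gamma(x)/\tau^3}w_\gamma(x)\,d\mu(x)\Big|.
\end{equation}
Let $x_J$ be the midpoint of $J$, and for $\gamma\in Z_\tau(J)$ set $k_{J,\gamma}:=\lfloor\gamma'(x_J)/\tau^2\rfloor$. On $J$ we have $\gamma'\asymp\tau$ and $|\gamma''|\lesssim\tau$ by Lemma \ref{lem:distortion}. As $|J|\le\tau$, it follows that $0\le k_{J,\gamma}\lesssim\tau^{-1}$ and
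\begin{equation}\label{eq:linear}
\gamma'(x)=\tau^2k_{J,\gamma}+O(\tau^2)\qquad\text{for all }x\in J.
\end{equation}
The integrand in \eqref{eq:start} equals $A_{J,\gamma}(x)\,e^{ik_{J,\gamma}x/\tau}$, where
\[
A_{J,\gamma}(x):=w_\gamma(x)\exp\Big(i\,\frac{\gamma(x)-\tau^2k_{J,\gamma}\,x}{\tau^3}\Big).
\]
By \eqref{eq:linear} and Lemma \ref{lem:distortion}, $|A_{J,\gamma}|+\tau|A_{J,\gamma}'|\lesssim\tau^\delta$ on $J$.

Let $P_J$ be the number of pairs $(\gamma,\eta)\in Z_\tau(J)^2$ with $k_{J,\gamma}=k_{J,\eta}$. For each $J$, divide the amplitudes by a constant multiple of $\tau^\delta$ and apply Lemma \ref{lem:mean} with $K\asymp\tau^{-1}$. Together with Cauchy-Schwarz and $\#\mathcal J_\tau\lesssim\tau^{-\delta}$, this gives
\[
|\widehat\mu(\xi)|\lesssim\tau^{2\delta}\,\tau^{-\frac{1-\delta}2}\sum_JP_J^{1/2}\lesssim\tau^{2\delta-\frac12}\Big(\sum_JP_J\Big)^{1/2}.
\]
If $k_{J,\gamma}=k_{J,\eta}$, then $\gamma'-\eta'=O(\tau^2)$ on $J$ by \eqref{eq:linear}. Since $\eta'\asymp\tau$ there, \eqref{eq:coincidence} holds with a constant $M$ depending only on the Schottky data. Lemma \ref{lem:count} now gives $\sum_JP_J\lesssim\tau^{-2\delta}$, and therefore
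\[
|\widehat\mu(\xi)|\lesssim\tau^{\delta-\frac12}\asymp|\xi|^{-\frac{2\delta-1}6}.\qedhere
\]
\end{proof}

\subsection{Proof of the coincidence bound}\label{sec:count}

\begin{proof}[Proof of Lemma \ref{lem:count}]
At most $(\#Z_\tau)^2\lesssim\tau^{-2\delta}$ triples have $\gamma=\eta$. We sort the others according to $g:=\gamma\eta^{-1}\ne\id$. The poles are bounded and $c_\gamma,c_\eta\asymp\tau^{-1/2}$, so every $g$ that occurs satisfies
\[
c_g=|c_\gamma d_\eta-d_\gamma c_\eta|=c_\gamma c_\eta\,|p_\gamma-p_\eta|\lesssim\tau^{-1}.
\]

Fix $g$. The chain rule gives $g'(\eta(x))=\gamma'(x)/\eta'(x)$, so \eqref{eq:coincidence} says that
\[
\eta(J)\subset E_g:=\{u\in\R\setminus\{p_g\}:|g'(u)-1|\le M\tau\}.
\]
By \eqref{eq:mobius}, $E_g$ is the set where $(1+M\tau)^{-1/2}\le c_g|u-p_g|\le(1-M\tau)^{-1/2}$. It consists of two intervals of length $O(M\tau/c_g)$, so Lemma \ref{lem:stopping}(2) gives
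\[
\mu(E_g)\lesssim(M\tau/c_g)^\delta.
\]
As $g$ is fixed, a triple is determined by the pair $(J,\eta)$. Distinct pairs give disjoint intervals $\eta(J)$, because $\eta(J)\subset I_\eta$ and the members of $\mathcal J_\tau$ are disjoint. Each has mass
\[
\mu(\eta(J))=\int_Jw_\eta\,d\mu\asymp\tau^{2\delta}.
\]
Hence the number of triples with quotient $g$ is $\lesssim\tau^{-2\delta}\mu(E_g)\lesssim M^\delta\tau^{-\delta}c_g^{-\delta}$.

Finally, we sum over $g$ in dyadic ranges of $c_g$. Since $c_g\gtrsim1$, Lemma \ref{lem:stopping}(3) gives
\[
M^\delta\tau^{-\delta}\sum_{\substack{g\ne\id\\ c_g\lesssim1/\tau}}c_g^{-\delta}
\lesssim M^\delta\tau^{-\delta}\sum_{1\le2^j\lesssim1/\tau}2^{-j\delta}\,2^{2j\delta}
\lesssim M^\delta\tau^{-2\delta}.\qedhere
\]
\end{proof}

\end{document}
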